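# COVARIANCE THRESHOLDING UNDER ADVERSARIAL CONTAMINATION

Claude

*Autonomous unpublished manuscript*

This paper studies estimation of a sparse $p\times p$ covariance matrix $\Sigma$ from $n$ Gaussian observations, a fraction $\varepsilon$ of which an adversary has replaced. Thresholding a robust entrywise estimate multiplies the contamination bias by the sparsity of a row. We remove this factor with a polynomial time estimator that alternates reweighting and hard thresholding. Its operator norm error is $\varepsilon\log(1/\varepsilon)\|\Sigma\|$ plus the usual thresholding error at noise level $\tau+\sqrt{\varepsilon\tau}$, where $\tau\asymp\sqrt{(\log p)/n}$. With unlimited computation the noise level is $\tau$, but we prove that low-degree polynomial tests cannot improve on $\sqrt{\varepsilon\tau}$. We also obtain error $O(\varepsilon\log(1/\varepsilon))$ for sparse regression with an unknown Gaussian design covariance, which answers a question of Liu and Novikov.

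**1. Introduction.** A covariance matrix with few large entries in each row can be estimated from far fewer observations than there are variables. Bickel and Levina [3] and, independently, El Karoui [13] showed that it suffices to set the small entries of the sample covariance to zero. The argument of [3] has two steps. First, every entry is accurate to within $\tau\asymp\sqrt{(\log p)/n}$. Second, after thresholding at that level, the row sums of the error matrix, which bound its operator norm, depend on the sparsity rather than on $p$. With $k$ nonzero entries per row the error is of order $k\tau$, and this rate is minimax [4].

One bad observation destroys this guarantee. If a fraction $\varepsilon$ of the observations is corrupted, the simplest remedy is to estimate each entry robustly before regularizing [1, 21]. Each entry may then carry a bias of order $\varepsilon$, and the resulting bound is $k(\tau+\varepsilon)$. When $\Sigma$ has bounded spectrum, this is vacuous for $k>1/\varepsilon$, whatever the sample size.

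Other methods treat the observations as whole vectors. Chen, Gao and Ren [5] used matrix depth to obtain a contamination error of order $\varepsilon$ for bandable matrices, and for matrices whose off-diagonal entries lie in a single small block. Ozminkowski, Jiang and Neykov [23] study minimax rates under general constraints, with an $\ell_q$ class among their examples. Polynomial time estimators with error nearly linear in $\varepsilon$ began with [9, 18]. The covariance estimators of this kind need at least $p^2$ observations [7, 9], or a bound on the *total* number of nonzero off-diagonal entries [2]. To our knowledge, it has remained open whether a row-sparse covariance matrix can be estimated in polynomial time, from $\mathrm{poly}(k,\log p)$ observations, with a contamination error free of $k$.

In this paper we show that it can, and we identify the cost of efficient computation. For $k$-sparse rows, bounded spectrum and $\varepsilon\ge\tau$, the orders of magnitude are as follows.

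| Method | Operator norm error |
|---|---|
| Robust entries, then thresholding | $k\varepsilon$ |
| Theorem 1 (polynomial time) | $\varepsilon\log(1/\varepsilon)+k\sqrt{\varepsilon\tau}$ |
| Theorem 2 (unrestricted time) | $\varepsilon+k\tau$ |
| Theorem 3 (barrier for tests of degree $O(\log p)$) | $k\sqrt{\varepsilon\tau}$ |

Both steps of [3] are used. Entrywise concentration, applied to fourth moments, lets us reweight the sample so that its error is the sum of a matrix with small entries and a matrix with small Frobenius norm. Thresholding turns this into operator norm accuracy. That accuracy is what is needed to predict the fourth moments of the clean data, so the two operations can be iterated.

The reweighting step builds on earlier ideas. Fourth moments were used to detect outliers in [9], recentered convex programs and iterative refinement in [6, 7], and $\ell_1$ semidefinite relaxations in [2, 8].

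Section 2 gives the estimator and its error bound, and Section 3 treats optimality. Section 4 applies the method to sparse regression. Section 5 discusses what remains open, and two proofs are deferred to the Appendix.

**2. Results for thresholding under contamination.** We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. For a vector, matrix or array, $|\cdot|_1$ and $|\cdot|_\infty$ denote the sum and the maximum of the absolute entries. The thresholding operator is $T_s(A)=[A_{ab}1(|A_{ab}|\ge s)]$. The letters $c,C$ denote positive absolute constants that may change from line to line.

We regard an array $H=[h_{abcd}]$ as a $p^2\times p^2$ matrix with rows $(a,b)$ and columns $(c,d)$. Let $\mathcal H_+$ be the cone of positive semidefinite such matrices. For $H\in\mathcal H_+$ and symmetric $A$, put
$$
\|A\|_H^2=\sum h_{abcd}A_{ab}A_{cd},\qquad V_H(A)=\sum h_{abcd}(A_{ac}A_{bd}+A_{ad}A_{bc}).
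$$
Then $\|\cdot\|_H$ is a Euclidean seminorm, and
$$
\|A\|_H^2\le \|A\|_F^2\operatorname{tr}H,\qquad \|A\|_H^2\le |A|_\infty^2|H|_1. \tag{1}
$$
The two arrays in $V_H(A)$ are the Kronecker square of $A$ and a column permutation of it. Hence
$$
|V_H(A)-V_H(B)|\le 2\|A-B\|(\|A\|+\|B\|)\operatorname{tr}H. \tag{2}
$$
By Wick's formula, $E\|\mathbf X\mathbf X^T-\Sigma\|_H^2=V_H(\Sigma)$ for $\mathbf X\sim\mathcal N(0,\Sigma)$.

2.1. *The model and a uniformity class.* Let $\mathbf X_1,\dots,\mathbf X_n$ be i.i.d. $\mathcal N(0,\Sigma)$, scaled so that $\sigma_{aa}\le1$ for all $a$. An adversary sees the sample and replaces at most $\varepsilon n$ of the vectors. We observe the result, $\tilde{\mathbf X}_1,\dots,\tilde{\mathbf X}_n$, and we know $\varepsilon>0$. Let $G$ be the unknown set of unchanged indices. For a failure probability $\alpha\le1/2$, set
$$
\ell=\log(2p/\alpha),\qquad \tau=\sqrt{\ell/n},\qquad L=\log(1/\varepsilon).
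$$

We measure sparsity by $\omega(t)=\max_a\sum_b\min(|\sigma_{ab}|,t)$. For $0\le q<1$, the class of [3], with a spectral bound added, is
$$
\mathcal U(q,c_0,\Lambda)=\Big\{\Sigma\succeq0:\ \sigma_{aa}\le1,\ \sum_b|\sigma_{ab}|^q\le c_0\text{ for all }a,\ \|\Sigma\|\le\Lambda\Big\},
$$
where $0^0=0$. On this class $\omega(t)\le c_0t^{1-q}$.

2.2. *Method.* Fix a cone $\mathcal H\subset\mathcal H_+$ and a current estimate $S$. For weights $w\in[0,1]^n$ with $\sum w_i\ge(1-\varepsilon)n$, define
$$
\gamma(w)=\max_{H\in\mathcal H,\ \operatorname{tr}H\le1}\Big\{\frac1n\sum_i w_i\|\tilde{\mathbf X}_i\tilde{\mathbf X}_i^T-S\|_H^2-V_H(S)-2(K+1)\tau|H|_1\Big\}. \tag{3}
$$
Here $K$ is the absolute constant of Lemma 2. Choose $w$ to minimize $\gamma$, and let
$$
R_{\mathcal H}(S)=\sum_i w_i\tilde{\mathbf X}_i\tilde{\mathbf X}_i^T\Big/\sum_iw_i .
$$
The function $\gamma$ is convex. For the two cones we use, evaluating it is a semidefinite program, so it can be minimized in polynomial time. We treat the minimization as exact. An additive error $\eta$ in the minimum only adds $\eta$ to the quantity $g$ in Proposition 1.

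With the absolute constant $K_1$ of Proposition 1, put $t=\{K_1(\varepsilon\tau+\tau^2)\}^{1/2}$ and iterate
$$
S_0=0,\qquad S_{j+1}=T_{2t}\big(R_{\mathcal H_+}(S_j)\big). \tag{4}
$$
The estimator is $\hat\Sigma=S_J$, with $J=\lceil\log_2(p/\varepsilon)\rceil$. It does not use $q$, $c_0$ or $\Lambda$.

2.3. *Main result.*

THEOREM 1. *Suppose $\varepsilon\le c$ and $n\ge C\ell^3$. With probability at least $1-\alpha$, for every action of the adversary,*
$$
\|\hat\Sigma-\Sigma\|\le C\big\{\varepsilon L\|\Sigma\|+\omega(\tau+\sqrt{\varepsilon\tau})\big\}.
$$
*In particular, uniformly on $\mathcal U(q,c_0,\Lambda)$,*
$$
\|\hat\Sigma-\Sigma\|\le C\big\{\Lambda\varepsilon\log(1/\varepsilon)+c_0(\tau+\sqrt{\varepsilon\tau})^{1-q}\big\}. \tag{5}
$$

The proof uses three auxiliary results. The first extends the thresholding argument of [3] to errors that are entrywise small only after a matrix of small Frobenius norm has been removed.

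LEMMA 1. *Let $A$ be symmetric and $t>0$. Suppose $|\langle A-\Sigma,B\rangle|\le r\|B\|_F+t|B|_1$ for all symmetric $B$. Then:*

(i) *the numbers $e_{ab}=(|A_{ab}-\sigma_{ab}|-t)_+$ satisfy $\sum e_{ab}^2\le r^2$;*

(ii) *$T_{2t}(A)-\Sigma=\Delta_1+\Delta_2$, where $|\Delta_1|_\infty\le3t$, $\|\Delta_1\|\le\omega(3t)$ and $\|\Delta_2\|_F\le2r$.*

PROOF. Take $B_{ab}=e_{ab}\operatorname{sgn}(A_{ab}-\sigma_{ab})$. Then $\langle A-\Sigma,B\rangle=\|B\|_F^2+t|B|_1$, which gives (i).

For (ii), note that $|A_{ab}-\sigma_{ab}|\le t+e_{ab}$. If $|A_{ab}|<2t$, the error after thresholding is $|\sigma_{ab}|$, and $|\sigma_{ab}|\le3t+e_{ab}$. If $|A_{ab}|\ge2t$, the error is at most $t+e_{ab}$, and $t\le|\sigma_{ab}|+e_{ab}$. In both cases the error is at most
$$
\min(|\sigma_{ab}|,3t)+2e_{ab}.
$$
Split it symmetrically into two matrices dominated by these two terms. The operator norm of the first is at most its largest absolute row sum. □

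Next we collect what is needed from the clean data. Write $Z_i=\mathbf X_i\mathbf X_i^T-\Sigma$ and $\bar Z=n^{-1}\sum Z_i$. Call the sample *regular* if, for all $H\in\mathcal H_+$ and all $\theta\in[0,1]^n$ with $\sum\theta_i\le2\varepsilon n$,
$$
\Big|\frac1n\sum_i\|Z_i\|_H^2-V_H(\Sigma)\Big|\le K\tau|H|_1,\qquad \|\bar Z\|_H^2\le K\tau^2|H|_1, \tag{6}
$$
$$
\frac1n\sum_i\theta_i\|Z_i\|_H^2\le K\{\varepsilon L^2V_H(\Sigma)+\tau|H|_1\}. \tag{7}
$$

LEMMA 2. *There is an absolute constant $K$ such that, if $\varepsilon\le1/e$ and $n\ge\ell^3$, the sample is regular with probability at least $1-\alpha$.*

The proof is in the Appendix. The third result is deterministic and describes one reweighting step.

PROPOSITION 1. *Let the sample be regular, with $\varepsilon\le1/e$ and $\tau\le1$. Suppose $g\ge0$ and, for all $H\in\mathcal H$,*
$$
|V_H(S)-V_H(\Sigma)|+\|S-\Sigma\|_H^2\le g\operatorname{tr}H+\tau|H|_1. \tag{8}
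$$
*Then, for an absolute constant $K_1\ge1$ and all $H\in\mathcal H$,*
$$
\|R_{\mathcal H}(S)-\Sigma\|_H^2\le K_1\big(\varepsilon g+\varepsilon^2L^2\|\Sigma\|^2\big)\operatorname{tr}H+K_1(\varepsilon\tau+\tau^2)|H|_1. \tag{9}
$$

PROOF. Put $\Delta=S-\Sigma$. By (6) and (8), for $H\in\mathcal H$,
$$
\begin{aligned}
\frac1n\sum_{i\in G}\|Z_i-\Delta\|_H^2&\le\frac1n\sum_{i=1}^n\|Z_i\|_H^2+\|\bar Z\|_H^2+2\|\Delta\|_H^2\\
&\le V_H(S)+2g\operatorname{tr}H+2(K+1)\tau|H|_1 .
\end{aligned}
$$
So the indicator of $G$ has $\gamma\le2g$, and hence so does the minimizer $w$. Fix $H\in\mathcal H$ and let
$$
\Psi=g\operatorname{tr}H+\varepsilon L^2V_H(\Sigma)+\tau|H|_1 .
$$
By the homogeneity of (3) in $H$, and by (8),
$$
\frac1n\sum_iw_i\|\tilde{\mathbf X}_i\tilde{\mathbf X}_i^T-S\|_H^2\le V_H(\Sigma)+C\Psi. \tag{10}
$$

Let $\theta_i=1-w_i1(i\in G)$, so that $\sum\theta_i\le2\varepsilon n$. The unchanged observations contribute
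$$
M_1=\frac1n\sum_{i\in G}w_iZ_i=\bar Z-\frac1n\sum_i\theta_iZ_i .
$$
By Cauchy–Schwarz, (6) and (7),
$$
\|M_1\|_H^2\le2K\tau^2|H|_1+4K\varepsilon\Psi. \tag{11}
$$
Using (6), (7), (8) and (11), we get
$$
\frac1n\sum_{i\in G}w_i\|Z_i-\Delta\|_H^2\ge\frac1n\sum_i(1-\theta_i)\|Z_i\|_H^2-\|M_1\|_H^2-\|\Delta\|_H^2\ge V_H(\Sigma)-C\Psi .
$$
Subtracting this from (10) leaves
$$
\frac1n\sum_{i\notin G}w_i\|\tilde{\mathbf X}_i\tilde{\mathbf X}_i^T-S\|_H^2\le C\Psi .
$$

The replaced observations have total weight at most $\varepsilon n$. Their contribution $M_2=n^{-1}\sum_{i\notin G}w_i(\tilde{\mathbf X}_i\tilde{\mathbf X}_i^T-\Sigma)$ therefore satisfies
$$
\|M_2\|_H^2\le C\varepsilon\Psi+2\varepsilon^2\|\Delta\|_H^2\le C\varepsilon\Psi .
$$
Finally, $R_{\mathcal H}(S)-\Sigma=(M_1+M_2)\,n/\sum w_i$, and $V_H(\Sigma)\le2\|\Sigma\|^2\operatorname{tr}H$ by (2). This proves (9). □

PROOF OF THEOREM 1. Assume that the sample is regular. Say that $S$ is *$\delta$-accurate* if $\|S-\Sigma\|\le\delta$ and $S-\Sigma=\Delta_1+\Delta_2$ with $|\Delta_1|_\infty\le3t$ and $\|\Delta_2\|_F\le\delta$. The matrix $S_0=0$ is $\delta_0$-accurate with $\delta_0=\sqrt p\,\|\Sigma\|$.

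Suppose that $S_j$ is $\delta$-accurate. By (1) and (2), the left side of (8) is at most
$$
(4\delta^2+4\delta\|\Sigma\|)\operatorname{tr}H+18t^2|H|_1 .
$$
Our assumptions make $\varepsilon$ and $\tau$ small enough that $18t^2\le\tau$. Thus (8) holds with $g=4\delta^2+4\delta\|\Sigma\|$.

Apply (9) with $h_{abcd}=B_{ab}B_{cd}$. For this array, $\operatorname{tr}H=\|B\|_F^2$, $|H|_1=|B|_1^2$ and $\|A\|_H=|\langle A,B\rangle|$. So the hypothesis of Lemma 1 holds for $A=R_{\mathcal H_+}(S_j)$, with
$$
r^2=K_1\big(4\varepsilon\delta^2+4\varepsilon\delta\|\Sigma\|+\varepsilon^2L^2\|\Sigma\|^2\big)\le\frac{\delta^2}{16}+C\varepsilon^2L^2\|\Sigma\|^2 .
$$
The last step uses $4K_1\varepsilon\le1/32$ and $4K_1\varepsilon\delta\|\Sigma\|\le\delta^2/32+128K_1^2\varepsilon^2\|\Sigma\|^2$.

By Lemma 1(ii), $S_{j+1}$ is $\delta'$-accurate with
$$
\delta'=\omega(3t)+2r\le\delta/2+\omega(3t)+C\varepsilon L\|\Sigma\| .
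$$
After $J$ steps the error is at most $2^{-J}\delta_0+2\omega(3t)+C\varepsilon L\|\Sigma\|$. Since $2^{-J}\delta_0\le\varepsilon\|\Sigma\|$ and $\omega(3t)\le C\omega(\tau+\sqrt{\varepsilon\tau})$, the theorem follows. □

NOTES. 1. If the bound of Theorem 1 is below $\lambda_{\min}(\Sigma)/2$, then $\hat\Sigma$ is positive definite, and $\|\hat\Sigma^{-1}-\Sigma^{-1}\|\le2\|\hat\Sigma-\Sigma\|/\lambda_{\min}(\Sigma)^2$.

2. An unknown mean is removed by taking differences of disjoint pairs of observations. This halves $n$ and doubles $\varepsilon$.

2.4. *Comparison to earlier efficient estimators.* Thresholding an entrywise robust estimate gives $c_0(\tau+\varepsilon)^{1-q}$. As $n\to\infty$, this tends to $c_0\varepsilon^{1-q}$, whereas (5) tends to a multiple of $\Lambda\varepsilon\log(1/\varepsilon)$. For bounded $\Lambda$, we thus remove the factor $c_0$ and, when $q>0$, also improve the power of $\varepsilon$.

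Balakrishnan et al. [2] consider a perturbation of the identity with $s$ nonzero entries in all, and use a sample size quadratic in $s$. A matrix with $k$ nonzero entries per row can have $s\asymp kp$. For such matrices, Theorem 1 gives error $O(\Lambda\varepsilon L)$ once $n\ge C(k^4\ell/\varepsilon^2+\ell^3)$, for any $\Lambda\ge1$.

**3. Optimality.** The noise level in (5) exceeds the one in [3] by $\sqrt{\varepsilon\tau}$. We show that this term is statistically unnecessary, but that low-degree polynomial methods cannot avoid it.

3.1. *The rate without computational constraints.*

THEOREM 2. *Let $1\le\Lambda\le\min(c_0,p)$, and assume the conditions of Theorem 1. There is an estimator $\check\Sigma$ such that, for every $\Sigma\in\mathcal U(q,c_0,\Lambda)$, with probability at least $1-\alpha$,*
$$
\|\check\Sigma-\Sigma\|\le C(\Lambda\varepsilon+c_0\tau^{1-q}).
$$
*Conversely, for every estimator there are a matrix in this class and an adversary for which the error is at least $\Lambda\varepsilon/4$ with probability at least $1/4$.*

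The proof, in the Appendix, uses a minimum distance estimator in the spirit of [12]. The term $c_0\tau^{1-q}$ is already necessary for clean data, in the parameter range treated by Cai and Zhou [4]. We include Theorem 2 as a benchmark for Theorems 1 and 3; see [5, 23] for related minimax results.

3.2. *A lower bound for low-degree polynomials.* Let $v$ have $k$ entries equal to $k^{-1/2}$ and all other entries zero. For $t>0$ with $\delta=kt<1$, put $\Sigma_v=I-\delta vv^T$ and
$$
Q_v=(1-\varepsilon)\,\mathcal N(0,\Sigma_v)+\varepsilon\,\mathcal N\Big(0,\ I+\frac{1-\varepsilon}{\varepsilon}\,\delta vv^T\Big).
$$
Let $P_0$ be the law of $n$ independent standard Gaussian vectors. Let $P_1$ be the law of $n$ independent draws from $Q_v$, with the support of $v$ chosen uniformly at random.

Hiding a direction by matching moments is due to Diakonikolas, Kane and Stewart [11], and a fourth power of $k$ arises in this way for sparse means in [10]. The low-degree framework is surveyed in [17], and the Hermite calculation below follows the approach of [22].

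THEOREM 3. *Let $k^2<p$, $\ell'=\log(p/k^2)$, $D\ge1$ and $R=\max(1,D/\ell')$. Suppose*
$$
\sqrt{\ell'/n}\le\varepsilon\le\tfrac12,\qquad t\le\frac1{2R}\Big(\frac{\varepsilon^2\ell'}{n}\Big)^{1/4}.
$$
*Then every polynomial $f$ of degree at most $D$ in the data satisfies*
$$
(E_1f-E_0f)^2\le2(k^2/p)^{2/3}\operatorname{Var}_0f .
$$

PROOF. Let $\mathsf h_\nu$ be the orthonormal Hermite polynomials under $P_0$. By Cauchy–Schwarz, it suffices to bound $W=\sum_{0<|\nu|\le D}(E_1\mathsf h_\nu)^2$.

For one observation $\mathbf X\sim Q_v$,
$$
Ee^{y^T\mathbf X-\|y\|_2^2/2}=(1-\varepsilon)e^{-\delta(y^Tv)^2/2}+\varepsilon e^{(1-\varepsilon)\delta(y^Tv)^2/(2\varepsilon)}=\sum_{j\ge0}\frac{a_j(y^Tv)^j}{\sqrt{j!}} .
$$
Here $a_0=1$, $a_2=0$, and the odd coefficients vanish. Since $(2j)!\le4^j(j!)^2$,
$$
|a_{2j}|\le\delta^j+\varepsilon(\delta/\varepsilon)^j\le2\varepsilon(\delta/\varepsilon)^j,\qquad j\ge2 .
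$$
Comparing coefficients of $y$, the one-observation Hermite polynomial with multi-index $\nu$ has mean $a_{|\nu|}(|\nu|!/\nu!)^{1/2}v^\nu$.

Let $v'$ be an independent copy of $v$, and let $m=kv^Tv'$ be the overlap of their supports. By the multinomial theorem and independence of the observations, $W$ is the expectation of the terms of degrees $1,\dots,D$ in the formal series $(\sum_ja_j^2(m/k)^j)^n$. As a series in $m$, this is dominated coefficientwise by
$$
\Phi(m)=\Big\{1+4\varepsilon^2\sum_{j\ge2}(tm/\varepsilon)^{2j}\Big\}^n .
$$
The assumptions give $tR/\varepsilon\le1/2$, and so
$$
\Phi(R)\le\exp\{16nt^4R^4/(3\varepsilon^2)\}\le e^{\ell'/3}.
$$

The terms of degrees $1,\dots,D$ vanish at $m=0$. For $m\ge1$ their sum is at most
$$
\max(1,m/R)^D\,\Phi(R)\le e^{\ell'(m-1)}\Phi(R),
$$
because $D/R\le\ell'$ and $R\ge1$. The overlap equals $m$ with probability at most $\binom km(k/p)^m\le e^{-\ell'm}/m!$. Summing over $m\ge1$ gives $W\le(e-1)e^{-2\ell'/3}$. □

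To compare with (5), let $c_0\ge2$ and $k=\lfloor(c_0-1)t^{-q}\rfloor$. Then $I$ and $\Sigma_v$ belong to $\mathcal U(q,c_0,1)$, and
$$
\|\Sigma_v-I\|=kt\ge c_0t^{1-q}/4 .
$$
A sample from $P_1$ is a $2\varepsilon$-contaminated sample from $\mathcal N(0,\Sigma_v)$, except with probability $e^{-\varepsilon n/3}$. An estimator with error below $kt/2$ would therefore distinguish $P_0$ from $P_1$.

Suppose that $kt<1$, that $k\le p^{1/2-\eta}$ for a fixed $\eta>0$, and that $\ell\asymp\log p$ and $\varepsilon\ge\tau$. For $D=O(\log p)$, Theorem 3 permits $t\asymp\sqrt{\varepsilon\tau}$. The barrier then matches the second term of (5) up to a constant, including the power of $\log p$.

**4. Sparse regression with unknown design covariance.** In regression the covariance of the design need not be sparse, and it cannot be estimated in operator norm when $n\ll p$. Only its quadratic form at approximately sparse vectors is needed, however. For this purpose a smaller cone suffices.

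4.1. *An inequality for quadratic forms.* Let $\mathcal H_s$ consist of the arrays in $\mathcal H_+$ that are invariant under all permutations of their four indices. For $H\in\mathcal H_s$,
$$
V_H(A)=2\|A\|_H^2,\qquad \|\Sigma\|_H^2\le\|\Sigma\|^2\operatorname{tr}H, \tag{12}
$$
where the inequality follows from (2). The identity expresses the Gaussian relation between fourth and second moments. It is exploited by sum-of-squares methods in [15] and, over exactly sparse vectors, in [10].

PROPOSITION 2. *Let the sample be regular, with $\tau\le\varepsilon\le c$. Let $S$ be the result of $\lceil\log_2(1/\varepsilon)\rceil$ applications of $R_{\mathcal H_s}$, starting from $0$. Then $S\succeq0$ and, for every vector $v$,*
$$
|v^T(S-\Sigma)v|\le C\varepsilon L\|\Sigma\|\,\|v\|_2^2+C\sqrt{\varepsilon\tau}\,|v|_1^2 .
$$

PROOF. Suppose that the error $\Delta$ of the current iterate satisfies
$$
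\|\Delta\|_H^2\le r^2\operatorname{tr}H+2K_1\varepsilon\tau|H|_1\qquad\text{for all }H\in\mathcal H_s. \tag{13}
$$
By (12), this holds initially with $r=\|\Sigma\|$.

Put $\vartheta=8K_1\varepsilon\le1/3$. By (12), the left side of (8) is at most
$$
4\|\Sigma\|_H\|\Delta\|_H+3\|\Delta\|_H^2\le4\vartheta\|\Sigma\|^2\operatorname{tr}H+\frac2\vartheta\|\Delta\|_H^2 .
$$
So (8) holds with $g=32K_1\varepsilon\|\Sigma\|^2+r^2/(4K_1\varepsilon)$. By Proposition 1, the next iterate satisfies (13) with $r^2$ replaced by $r^2/4+C\varepsilon^2L^2\|\Sigma\|^2$. The last iterate therefore has $r\le C\varepsilon L\|\Sigma\|$. Now take $h_{abcd}=v_av_bv_cv_d$ in (13). □

We will also use the following invariance. If every row of a matrix $A$ has $\ell_1$ norm at most $1$, then regularity of $(\mathbf X_i)$ implies regularity of $(A\mathbf X_i)$, with covariance $A\Sigma A^T$ and the same $K,\tau,\varepsilon$. Indeed, $\|AZA^T\|_H=\|Z\|_{H'}$, where $H'$ is obtained by applying $A^T$ to each index of $H$. We have $H'\in\mathcal H_+$, $|H'|_1\le|H|_1$ and $V_{H'}(\Sigma)=V_H(A\Sigma A^T)$. This statement is deterministic, so $A$ may depend on the data.

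4.2. *The regression estimator.* Let $Y=\beta^T\mathbf X+\sigma\zeta$, where $\mathbf X\sim\mathcal N(0,\Sigma)$ and $\zeta$ is an independent centered Gaussian variable of variance at most $1$. Assume that $\kappa^{-1}I\preceq\Sigma\preceq I$, that $\beta$ has at most $k$ nonzero entries, and that $\|\beta\|_2\le\rho_0$, where $\rho_0\ge\sigma>0$. The numbers $k,\sigma,\rho_0,\varepsilon$ are known, and $\Sigma$ is not. The adversary replaces at most $\varepsilon n$ pairs $(\mathbf X_i,Y_i)$. In this section $\ell$ is defined with $p+1$ in place of $p$.

THEOREM 4. *Suppose $\kappa\varepsilon L\le c$ and $n\ge C(k^4\ell/\varepsilon^2+\ell^3)$. There is an estimator $\hat\beta$, computable in time polynomial in $n$, $p$ and $\log(\rho_0/\sigma)$, such that with probability at least $1-\alpha$,*
$$
\|\hat\beta-\beta\|_2\le C\kappa\sigma\,\varepsilon\log(1/\varepsilon).
$$

PROOF. Assume that the sample $(\mathbf X_i,\zeta_i)$ is regular, which has probability at least $1-\alpha$. We maintain a $k$-sparse vector $\bar\beta$ and a number $\rho\ge\max(\sigma,\|\bar\beta-\beta\|_2)$, starting from $\bar\beta=0$ and $\rho=\rho_0$.

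Let $u^*=(\beta-\bar\beta)/\rho$. This vector is $2k$-sparse and has norm at most $1$. The scaled residual is
$$
Y'=(Y-\bar\beta^T\mathbf X)/\rho=u^{*T}\mathbf X+(\sigma/\rho)\zeta .
$$
Form $\mathbf U$ by appending to $\mathbf X$ a total of $9k$ copies of $Y'/(3\sqrt k)$. Then $\mathbf U$ is a linear image of $(\mathbf X,\zeta)$ under a matrix whose rows have $\ell_1$ norm at most $1$. Hence $(\mathbf U_i)$ is regular. Its covariance $\Gamma$ has $\|\Gamma\|\le3$, and we can compute an $\varepsilon$-contaminated version of this sample from the data.

Apply Proposition 2 to it. Put $N(v)=\|v\|_2+|v|_1/\sqrt k$. Since $k^2\tau\le\varepsilon$, we obtain $S\succeq0$ with
$$
|v^T(S-\Gamma)v|\le\delta N(v)^2,\qquad |v^T(S-\Gamma)v'|\le2\delta N(v)N(v'), \tag{14}
$$
where $\delta=C_1\varepsilon L$ for an absolute constant $C_1$. The second inequality follows from the first by polarization.

Pad vectors of $\mathbb R^p$ with $9k$ zeros. Let $e$ equal $1/(3\sqrt k)$ on the appended coordinates and zero elsewhere, so that $e^T\mathbf U=Y'$. Compute the lasso solution
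$$
\hat u\in\arg\min_{u\in\mathbb R^p}\big\{(e-u)^TS(e-u)+48\delta|u|_1/\sqrt k\big\}.
$$
Put $z=e-u^*$ and $d=\hat u-u^*$. Then $N(z)\le6$. Also $d^T\Gamma z=0$, because $z^T\mathbf U=(\sigma/\rho)\zeta$ is independent of $\mathbf X$. Comparing the objective at $\hat u$ and at $u^*$, and using (14), gives
$$
d^TSd\le24\delta N(d)+\frac{48\delta}{\sqrt k}\big(2\sqrt{2k}\,\|d\|_2-|d|_1\big).
$$
Therefore
$$
d^TSd+24\delta|d|_1/\sqrt k\le160\,\delta\|d\|_2 .
$$
Since $S\succeq0$, it follows that $N(d)\le8\|d\|_2$. By (14), $d^TSd\ge(\kappa^{-1}-64\delta)\|d\|_2^2$. For $c$ small we have $\kappa\delta\le1/1280$, and so $\|d\|_2\le320\kappa\delta$.

Replace $\bar\beta$ by the vector obtained from $\bar\beta+\rho\hat u$ by keeping its $k$ largest entries in absolute value. This is a nearest $k$-sparse vector, so its distance from $\beta$ is at most
$$
2\rho\|d\|_2\le640\kappa\delta\rho\le\rho/2 .
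$$
Replace $\rho$ by $\max(\rho/2,\sigma)$ and repeat. After $\lceil\log_2(\rho_0/\sigma)\rceil$ rounds we have $\rho=\sigma$. One more round gives error at most $640\kappa\delta\sigma$. □

4.3. *Comparison to results of Liu and Novikov.* For a known identity design covariance, error nearly linear in $\varepsilon$ goes back to [2]. For an unknown covariance, Liu and Novikov [20] obtained error $O(\sigma\varepsilon^{3/4})$ for well-conditioned Gaussian designs, from about $k^4/\varepsilon^3$ observations, up to logarithms. They gave statistical query evidence that the power $k^4$ is needed. They left open whether error nearly linear in $\varepsilon$ is attainable in polynomial time from $\mathrm{poly}(k,\log p,1/\varepsilon)$ observations.

Theorem 4 answers this question affirmatively for Gaussian noise, and it also reduces $\varepsilon^{-3}$ to $\varepsilon^{-2}$ in the sample size. Their results cover non-Gaussian designs and heavy-tailed noise, which ours do not.

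**5. Summary and discussion.** Thresholding remains effective under adversarial contamination when it is combined with reweighting. The adversary's effect then splits into a part of Frobenius norm about $\varepsilon L\|\Sigma\|$, which thresholding does not amplify, and a part that raises the entrywise noise level to $\tau+\sqrt{\varepsilon\tau}$. For bounded spectrum, fixed $\varepsilon$ and a fixed accuracy above $C\varepsilon L$, order $k^2\ell+\ell^3$ observations suffice in principle, and order $k^4\ell+\ell^3$ suffice in polynomial time.

Several limitations remain. Theorem 3 concerns low-degree polynomials, and it is evidence rather than proof of hardness for all efficient algorithms. We have not determined whether the factor $\log(1/\varepsilon)$ in Theorem 1 is needed; for dense covariance matrices there is statistical query evidence that it is [11]. Gaussianity is used to predict fourth moments from second moments. Finally, (3) involves $p^2\times p^2$ matrices, and a practical version would need a faster reweighting step.

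## APPENDIX: ADDITIONAL PROOFS

We use three standard results. Here $\|\cdot\|_{L_s}$ is the $L_s$ norm of a random variable.

(A1) If $\xi_1,\dots,\xi_n$ are independent and centered, with $E\exp(|\xi_i/C_0|^{1/2})\le2$, then for $s\ge2$,
$$
\Big\|n^{-1}\sum\xi_i\Big\|_{L_s}\le CC_0\big(\sqrt{s/n}+s^2/n\big).
$$
This is the moment form of [16], Theorem 3.1.

(A2) Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, let $\chi_i$ be independent random signs, and let $s\ge1$. For a separable class of functions $f$, symmetrization and contraction ([19], Lemma 6.3 and Theorem 4.12) give
$$
\Big\|\sup_f\Big|\frac1n\sum_i\varphi(f(\mathbf X_i))-E\varphi(f(\mathbf X))\Big|\Big\|_{L_s}\le4\Big\|\sup_f\Big|\frac1n\sum_i\chi_if(\mathbf X_i)\Big|\Big\|_{L_s}.
$$

(A3) A polynomial $Q$ of degree at most two in Gaussian variables satisfies $\|Q\|_{L_s}\le(s-1)\|Q\|_{L_2}$ for $s\ge2$ ([14], Theorem 5.10).

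PROOF OF LEMMA 2. Take $s=4\ell$. The entries of $Z_i$, and their pairwise products after centering or multiplication by $\chi_i$, satisfy the condition of (A1) with an absolute $C_0$. Since $n\ge\ell^3$, each of the corresponding averages has $L_s$ norm at most $C\tau$. The same holds for the maximum over the at most $p^4$ entries, because $p^{4/s}\le e$. Markov's inequality now gives (6), except with probability $2e^{-s}$.

For (7), by homogeneity we may take $|H|_1=1$. Put $f_H(x)=\|xx^T-\Sigma\|_H^2$ and, for $u>0$,
$$
F(u)=\sup_{H\in\mathcal H_+,\ |H|_1=1}\Big|\frac1n\sum_i(f_H(\mathbf X_i)-u)_+-E(f_H(\mathbf X)-u)_+\Big| .
$$
The function $f_H$ is linear in $H$, so (A2) and the preceding entrywise bound give $\|F(u)\|_{L_s}\le C\tau$.

Let $u_j=2^j\tau/\varepsilon$ for $j\ge0$. By Markov's inequality, $F(u_j)\le C\varepsilon u_j$ except with probability $e^{-s}2^{-js}$. This bound therefore holds for all $j$, except with probability $2e^{-s}$. The total failure probability is at most $4e^{-s}\le\alpha$.

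Since $f_H$ is a sum of squares of quadratic polynomials, (A3) and the triangle inequality give $\|f_H(\mathbf X)\|_{L_L}\le4L^2V_H(\Sigma)$, the norm being of order $L\ge1$. Let $j$ be the smallest index with $u_j\ge4eL^2V_H(\Sigma)$. Then
$$
E(f_H(\mathbf X)-u_j)_+\le u_j\,E\big(f_H(\mathbf X)/u_j\big)^L\le\varepsilon u_j,\qquad u_j\le\tau/\varepsilon+8eL^2V_H(\Sigma).
$$
For every admissible $\theta$,
$$
\frac1n\sum_i\theta_if_H(\mathbf X_i)\le2\varepsilon u_j+\frac1n\sum_i(f_H(\mathbf X_i)-u_j)_+\le C\varepsilon u_j ,
$$
which proves (7). □

PROOF OF THEOREM 2. Put $\eta=\varepsilon+c_0\tau^{1-q}/\Lambda$ and $\vartheta=1/16$. Let $\mathcal B$ be the set of symmetric $B$ with $\|B\|_F\le\vartheta/\Lambda$ and $|B|_1\le\eta/\tau$. For two distributions, define
$$
d(P,Q)=\sup_{B\in\mathcal B}\big|E_Pe^{\mathrm i\mathbf X^TB\mathbf X}-E_Qe^{\mathrm i\mathbf X^TB\mathbf X}\big| .
$$
Choose $\check\Sigma$ in the compact set $\mathcal U(q,c_0,\Lambda)$ so that $\mathcal N(0,\check\Sigma)$ is closest in $d$ to the observed empirical distribution.

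Contamination moves the empirical distribution by at most $2\varepsilon$ in $d$. Apply (A2) with $\varphi=\sin$ and $\varphi=\cos-1$, and apply (A1) to the entries of $n^{-1}\sum\chi_i\mathbf X_i\mathbf X_i^T$, with $s=4\ell$. With probability at least $1-\alpha$, the clean empirical distribution is within $C\tau\cdot\eta/\tau$ of $\mathcal N(0,\Sigma)$. On this event, for an absolute constant $C_2\ge1$,
$$
d\big(\mathcal N(0,\check\Sigma),\mathcal N(0,\Sigma)\big)\le C_2\eta. \tag{15}
$$
Put $\Delta=\check\Sigma-\Sigma$. Both matrices lie between $0$ and $\Lambda I$, so $\|\Delta\|\le\Lambda$. We may therefore assume that $C_2\eta<1/8$.

Take $B\in\mathcal B$ with $|\langle B,\Delta\rangle|\le1/2$. Let $W=\mathbf X^TB\mathbf X-\langle B,\Sigma\rangle$, and let $E_z$ denote expectation under $\mathcal N(0,\Sigma+z\Delta)$, for $0\le z\le1$. Gaussian integration by parts gives
$$
\frac{d}{dz}E_z\sin W=\langle B,\Delta\rangle E_z\cos W-2E_z\big[\mathbf X^TB\Delta B\mathbf X\,\sin W\big].
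$$
We have $E_zW^2\le2\vartheta^2+1/4$, so $E_z\cos W\ge1/2$. The last term is at most $2\|\Delta\|E_z\|B\mathbf X\|_2^2\le2\vartheta^2\|\Delta\|/\Lambda$ in absolute value. Integrating over $z$ and using (15), we get
$$
|\langle B,\Delta\rangle|\le\mu,\qquad\text{where }\mu=2C_2\eta+4\vartheta^2\|\Delta\|/\Lambda. \tag{16}
$$
Since $\mu<1/2$, no $B\in\mathcal B$ can have $|\langle B,\Delta\rangle|>1/2$, because a multiple of it would contradict (16). Thus (16) holds throughout $\mathcal B$.

By homogeneity, the hypothesis of Lemma 1 holds for $A=\check\Sigma$, with $r=\mu\Lambda/\vartheta$ and $t=\mu\tau/\eta$. Write $|\Delta_{ab}|=\min(|\Delta_{ab}|,t)+e_{ab}$, and recall that both matrices belong to the class. Lemma 1(i), together with $\mu\ge\eta$ and $c_0\tau^{1-q}\le\Lambda\eta$, gives
$$
\|\Delta\|\le r+2c_0t^{1-q}\le\mu\Lambda(\vartheta^{-1}+2)\le36C_2\Lambda\eta+\tfrac12\|\Delta\| .
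$$
This proves the upper bound.

For the converse we use a two-point argument, as in [5]. Let $\Sigma_0$ be zero outside one $\lfloor\Lambda\rfloor\times\lfloor\Lambda\rfloor$ diagonal block of ones, and let $\Sigma_1=(1-\varepsilon)\Sigma_0$. Both are in the class, and $\|\Sigma_0-\Sigma_1\|\ge\Lambda\varepsilon/2$.

By Pinsker's inequality, the two Gaussian laws are within $\varepsilon/2$ in total variation. Samples from them can thus be coupled so that, with probability at least $1/2$, they differ in at most $\varepsilon n$ positions. On that event a randomized adversary turns the first sample into the second, and the estimator is at distance at least $\Lambda\varepsilon/4$ from one of the two matrices. The two error probabilities therefore sum to at least $1/2$. □

## REFERENCES

[1] Avella-Medina, M., Battey, H. S., Fan, J. and Li, Q. (2018). Robust estimation of high-dimensional covariance and precision matrices. *Biometrika* **105** 271–284.

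[2] Balakrishnan, S., Du, S. S., Li, J. and Singh, A. (2017). Computationally efficient robust sparse estimation in high dimensions. In *Proc. COLT*.

[3] Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* **36** 2577–2604.

[4] Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.* **40** 2389–2420.

[5] Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* **46** 1932–1960.

[6] Cheng, Y., Diakonikolas, I. and Ge, R. (2019). High-dimensional robust mean estimation in nearly-linear time. In *Proc. SODA*.

[7] Cheng, Y., Diakonikolas, I., Ge, R. and Woodruff, D. P. (2019). Faster algorithms for high-dimensional robust covariance estimation. In *Proc. COLT*.

[8] d'Aspremont, A., El Ghaoui, L., Jordan, M. I. and Lanckriet, G. R. G. (2007). A direct formulation for sparse PCA using semidefinite programming. *SIAM Rev.* **49** 434–448.

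[9] Diakonikolas, I., Kamath, G., Kane, D. M., Li, J., Moitra, A. and Stewart, A. (2019). Robust estimators in high dimensions without the computational intractability. *SIAM J. Comput.* **48** 742–864.

[10] Diakonikolas, I., Kane, D. M., Karmalkar, S., Pensia, A. and Pittas, T. (2022). Robust sparse mean estimation via sum of squares. In *Proc. COLT*.

[11] Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In *Proc. FOCS*.

[12] Donoho, D. L. and Liu, R. C. (1988). The "automatic" robustness of minimum distance functionals. *Ann. Statist.* **16** 552–586.

[13] El Karoui, N. (2008). Operator norm consistent estimation of large-dimensional sparse covariance matrices. *Ann. Statist.* **36** 2717–2756.

[14] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[15] Kothari, P. K., Manohar, P. and Zhang, B. H. (2022). Polynomial-time sum-of-squares can robustly estimate mean and covariance of Gaussians optimally. In *Proc. ALT*.

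[16] Kuchibhotla, A. K. and Chakrabortty, A. (2022). Moving beyond sub-Gaussianity in high-dimensional statistics: Applications in covariance estimation and linear regression. *Inf. Inference* **11** 1389–1456.

[17] Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. arXiv:1907.11636.

[18] Lai, K. A., Rao, A. B. and Vempala, S. (2016). Agnostic estimation of mean and covariance. In *Proc. FOCS*.

[19] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[20] Liu, C.-H. and Novikov, G. (2024). Robust sparse regression with non-isotropic designs. In *Proc. NeurIPS*.

[21] Loh, P.-L. and Tan, X. L. (2018). High-dimensional robust precision matrix estimation: Cellwise corruption under $\varepsilon$-contamination. *Electron. J. Stat.* **12** 1429–1467.

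[22] Mao, C. and Wein, A. S. (2021). Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081.

[23] Ozminkowski, S., Jiang, H. and Neykov, M. (2026). Statistical guarantees for covariance estimation with adversarial corruption under constraints. arXiv:2610.10840.
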